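\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R_{n,\delta}}
\newcommand{\hC}{\widehat C}
\newcommand{\hB}{\widehat B}
\newcommand{\hth}{\widehat\theta}
\newcommand{\ts}{\theta_\star}

\title{Learning linear operators:\\ Minimax rates under arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

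\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We determine the minimax rate for learning a linear operator between Hilbert spaces under a H\"older source condition, without assuming a linear model. For every square-integrable tail envelope of the data and every bound on the effective dimension, one fixed-point equation gives the rate jointly in the sample size and the confidence level. The constants depend only on the source exponent. Every spectral regularisation strategy of sufficient qualification attains this rate once a few of the largest observations are discarded.

For sub-Gaussian data we obtain the fast rates conjectured by Mollenhauer, M\"ucke and Sullivan, with a logarithmic factor that cannot be removed. Their slow rate is the minimax rate under four moments. We also find the minimax rates for Schatten-class and merely bounded operators, and for heavy-tailed covariates with conditionally bounded noise variance.

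\smallskip\noindent\textbf{Keywords.} operator learning $\bullet$ spectral regularisation $\bullet$ minimax rates $\bullet$ heavy tails

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.} 62J05 $\bullet$ 62C20 $\bullet$ 47A52

\section{Introduction}

Given $n$ independent copies of a square-integrable pair $(X,Y)$ with values in separable real Hilbert spaces $\cX$ and $\cY$, we want to estimate the solution $\ts$ of
\begin{equation}\tag{RP}\label{RP}
\min\bigl\{\E\|Y-\theta X\|^2 : \theta\colon\cX\to\cY\text{ bounded and linear}\bigr\}.
\end{equation}
Let $C=\E[X\otimes X]$. \citet{MMS}, henceforth MMS, assume that $\|X\|$ and $\|Y\|$ are sub-Gaussian and that $\ts=SC^\nu$ with $S$ Hilbert--Schmidt. Their main statistical result (Corollary 4.14) is that, for $0\le s\le\frac12$ and large $n$, spectral regularisation achieves
\begin{equation}\label{old}
\|(\hth-\ts)C^s\|_2\lesssim\sqrt{\log(1/\delta)}\;n^{-\frac{\nu+s}{2\nu+2}}
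\end{equation}
in Hilbert--Schmidt norm with probability $1-2\delta$. They leave three questions open: faster rates under eigenvalue decay (conjectured in Remark 4.15), minimax optimality (Remark 4.16), and rates for operators that are merely bounded (Section 6).

\paragraph{Main results.}
We answer all three. Theorem~\ref{main} gives matching upper and lower bounds for every square-integrable tail envelope and every effective dimension. For example, let the effective dimension at level $\alpha$ be $O(\alpha^{-p})$ with $0<p<1$. At fixed confidence the minimax rate is then $\alpha_n^{\nu+s}$, where $\alpha_n$ is as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\|X\|\text{ and }\|Y\| & \alpha_n\\\hline
\text{bounded (the classical case)} & n^{-1/(2\nu+1+p)}\\
\text{sub-Gaussian} & (n/\log n)^{-1/(2\nu+1+p)}\\
\text{in }L^m,\ 4\le m<\infty & n^{-1/(2\nu+1+p+2(1-p)/(m-2))}\\
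\text{in }L^m,\ 2<m<4 & n^{-(1-2/m)/(\nu+1)}
\end{array}
\]
Thus fast rates hold in the setting of MMS, but no estimator attains the kernel rate there without a logarithm. The bound \eqref{old} needs only four moments if the data are trimmed. Under four moments, no polynomial eigenvalue decay improves its exponent.

Theorem~\ref{schatten} gives the minimax rates when $S$ lies in a Schatten class of any order $q\ge2$ or is only bounded. Theorem~\ref{cond} treats noise of bounded conditional variance and gives the exact number of moments of $\|X\|$ that the classical rate requires.

\paragraph{Scope of this paper.}
The theorems assume neither a linear model nor an equivalence of moments of the marginals $\langle v,X\rangle$. Theorem~\ref{main} is sharp in both $n$ and $\delta$, while Theorems~\ref{schatten} and~\ref{cond} are sharp in $n$ for fixed $\delta$. As in MMS, tuning may depend on the model class.

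\begin{remark}[Related work]
For bounded covariates and conditionally light-tailed noise, the classical rate is due to \citet{CDV}, \citet{BM} and \citet{LRRC}, and for infinite-dimensional responses to \citet{LMMG} and \citet{Meu}. \citet{MMMG} allow noise with finitely many conditional moments but keep the covariates bounded. Results for unbounded covariates, such as those of \citet{YS} and \citet{LLS}, compare higher moments of $\langle v,X\rangle$ with its variance in every direction. This does not follow even from boundedness of $\|X\|$. \citet{LN} show, in nonparametric regression, that replacing a conditional variance bound by an unconditional one can change the minimax rate. We are not aware of earlier matching bounds for the unbounded classes above.

Our error decomposition is that of \citet{BM} and MMS. Trimming to obtain exponential confidence comes from robust mean estimation \citep{LM}, as do lower bounds based on rare events \citep{DLLO}. Minimax quantiles for finite-dimensional regression are studied by \citet{EME}.
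\end{remark}

Section~\ref{s2} fixes the setting. Section~\ref{s3} treats Hilbert--Schmidt regression and Section~\ref{s4} bounded operators. Section~\ref{s5} turns to the noise models of the related literature, and Section~\ref{s6} concludes. Auxiliary results are in the appendix.

\section{Notation and setup of the problem}\label{s2}

\paragraph{Operators.}
We write $\|\cdot\|_q$ for the Schatten norm and $\|\cdot\|_\infty=\|\cdot\|$ for the operator norm, with no compactness implied. Let $(y\otimes x)v=\langle x,v\rangle y$, and let $A_\alpha=A+\alpha I$ and $A^0=I$ for $A\succeq0$. Put
\[
C=\E[X\otimes X],\qquad B=\E[Y\otimes X],\qquad W=\max\{\|X\|,\|Y\|\}.
\]
The solutions of \eqref{RP} are those of $B=\theta C$ (MMS, Section 3), and $\ts$ is the one that vanishes on $\ker C$. For fixed $s\in[0,\frac12]$ the loss is $\cL(\theta)=\|(\theta-\ts)C^s\|_2$. Since $\E[(Y-\ts X)\otimes X]=0$, its square for $s=\frac12$ is the excess risk in \eqref{RP}.

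\paragraph{Model classes.}
A \emph{tail profile} is a non-increasing $w\colon(0,1]\to[0,\infty)$ with $\int_0^1w^2=1$. A \emph{capacity profile} is a non-increasing $\cN\colon(0,1]\to[1,\infty)$ such that $\alpha\cN(\alpha)$ is non-decreasing. Let $U$ be uniform on $(0,1]$, $\nu\ge0$ and $q\in[2,\infty]$. Our conditions are
\begin{align}
&\Pb(W>x)\le\Pb(w(U)>x)\quad\text{for all }x\ge0,\tag{T}\label{T}\\
&\tr(CC_\alpha^{-1})\le\cN(\alpha)\quad\text{for all }\alpha\in(0,1],\tag{C}\label{C}\\
&\ts\text{ exists and }\ts=SC^\nu\text{ with }\|S\|_q\le1.\tag{S}\label{S}
\end{align}
They imply $\tr C\le1$ and $\|\ts\|\le1$. The choice $\cN(\alpha)=1/\alpha$ imposes no restriction. Let $\cP(w,\cN)$ be the class of laws satisfying all three conditions, and define $t\in[2,\infty]$ by $1/t=1/2-1/q$.

The \emph{moment classes} are defined by \eqref{S}, by \eqref{C} with $\cN(\alpha)=\alpha^{-p}$ for some $p\in(0,1]$, and by
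\[
\cP_m:\ \|W\|_{L^m}\le1\quad(2<m\le\infty),\qquad\qquad\cP_\psi:\ \E e^{W^2}\le e.
\]
We set $\kappa=2/(m-2)$ and $\rho=n^{2/m-1}$. For $z\in(0,1]$ let $\Lambda(z)=z^{-\kappa}$ in $\cP_m$ and $\Lambda(z)=\log(e/z)$ in $\cP_\psi$.

\begin{remark}[Normalisation]\label{scale}
Replacing $(X,Y)$ by $(aX,bY)$ multiplies $C$ by $a^2$, $S$ by $ba^{-1-2\nu}$ and the loss by $ba^{2s-1}$. Hence a moment class with arbitrary positive constants in its three conditions lies between two rescaled copies of the normalised class, and has the same rates. In particular, the setting of MMS is $\cP_\psi$ with $p=1$ and $q=2$. Likewise, every square-integrable law with a source condition belongs to some $\cP(w,\cN)$ after rescaling.
\end{remark}

\paragraph{Minimax quantiles.}
Throughout, $0<\delta\le\frac1{10}$, $\ell=\log(1/\delta)$ and $n\ge\ell$. Define
\[
\cR(\cP)=\inf\Bigl\{r:\text{ some estimator has }\sup_{P\in\cP}P^{\otimes n}\bigl(\cL(\hth)>r\bigr)\le\delta\Bigr\}.
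\]
For lower bounds we assume $\dim\cX=\infty$ and $\cY\ne\{0\}$, and also $\dim\cY=\infty$ if $q>2$.

\paragraph{Regularised empirical solutions.}
Let $r_\alpha(\lambda)=1-\lambda g_\alpha(\lambda)$, where the functions $g_\alpha$ satisfy
\begin{equation}\label{filter}
|g_\alpha(\lambda)|\le\frac\gamma{\lambda+\alpha},\qquad|r_\alpha(\lambda)|\le\gamma\Bigl(\frac\alpha{\lambda+\alpha}\Bigr)^{\nu+s}\qquad(\lambda\ge0).
\end{equation}
These are the spectral regularisation strategies of MMS with qualification at least $\nu+s$. Spectral truncation satisfies \eqref{filter} with $\gamma=2^{\nu+1}$. The \emph{plain} estimator is
\[
\hth_\alpha=\hB g_\alpha(\hC),\qquad\hC=\frac1n\sum_{i}X_i\otimes X_i,\qquad\hB=\frac1n\sum_{i}Y_i\otimes X_i.
\]
The \emph{trimmed} estimator omits from both sums the $k=\min\{n,\lceil4\ell\rceil\}$ observations with the largest $W_i$.

\section{Regularisation of Hilbert--Schmidt regression}\label{s3}

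\subsection{The critical regularisation parameter}

Fix profiles $w$ and $\cN$. Let $u(z)$ be the least $u$ with $\int_0^uw^2=\min\{z,1\}$, and put
\[
M=w(\ell/n),\qquad\bar w=\min\{w,M\},\qquad\tau=\int_0^{\ell/n}w^2,\qquad V(z)=\int_0^{u(z)}\bar w^2w^2.
\]
Here $\tau$ is the second moment that an event of probability $\ell/n$ can hide. The function $V$ measures the noise when covariates of total second moment $z$ occur together with the largest responses. Define
\[
\Xi(\alpha)=\tau+\sqrt{\frac{V(\alpha\cN(\alpha))+\ell\,V(\alpha)}n},\qquad
\alpha_\star=\max\bigl\{\alpha\in(0,1]:\alpha^{\nu+1}\le\Xi(\alpha)\bigr\}.
\]
The maximum exists because $\Xi$ is continuous and $\tau>0$. From $M^2\ell/n\le\tau\le1$ and $V\le M^2$ we get $\Xi\le3$, so
\begin{equation}\label{fix}
\alpha_\star^{\nu+1}\le\Xi(\alpha_\star)\le3\alpha_\star^{\nu+1}.
\end{equation}

\subsection{Convergence analysis}

The first lemma is deterministic. We state it for all $q$ for later use.

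\begin{lemma}[Error decomposition]\label{det}
Assume \eqref{S}, $\|C\|\le1$, $\nu+s>0$ and $\alpha\in(0,1]$. Suppose that
\begin{enumerate}
\item[(i)] $C_\alpha\preceq K\hC_\alpha$, and
\item[(ii)] $\|\hC-C\|_2\le K\alpha$ if $\nu>\frac12$.
\end{enumerate}
Then, with $G=\|(CC_\alpha^{-1})^{\nu+s}\|_t$ and a constant depending only on $\nu,\gamma,K$,
\[
\cL(\hth_\alpha)\lesssim G\alpha^s\bigl(\alpha^\nu+\one_{\nu>1}\|\hC-C\|_2\bigr)+\alpha^{s-1/2}\|(\hB-\ts\hC)C_\alpha^{-1/2}\|_2.
\]
\end{lemma}

\begin{proof}
We have $\hth_\alpha-\ts=(\hB-\ts\hC)g_\alpha(\hC)-\ts r_\alpha(\hC)$. By (i) and the L\"owner--Heinz inequality,
\begin{equation}\label{LH}
\|C_\alpha^a\hC_\alpha^{-a}\|\lesssim1
\end{equation}
for $0\le a\le\frac12$. With \eqref{filter} this gives $\|C_\alpha^{1/2}g_\alpha(\hC)C^s\|\lesssim\alpha^{s-1/2}$, which bounds the first term.

For the second, let $\Pi=CC_\alpha^{-1}$ and write
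\[
\ts r_\alpha(\hC)C^s=S\,\Pi^\nu\,\bigl[C_\alpha^\nu r_\alpha(\hC)C_\alpha^s\bigr]\,\Pi^s.
\]
Apply H\"older's inequality with exponents $q$, $t(\nu+s)/\nu$, $\infty$ and $t(\nu+s)/s$, and then \eqref{LH}. The Hilbert--Schmidt norm is thus $\lesssim G\|C_\alpha^\nu r_\alpha(\hC)\hC_\alpha^s\|$.

If $\frac12<\nu\le1$, then (ii) gives $\|C_\alpha\hC_\alpha^{-1}\|\le1+K$, so \eqref{LH} extends to $a\le1$ by L\"owner--Heinz. Hence $\|C_\alpha^\nu r_\alpha(\hC)\hC_\alpha^s\|\lesssim\alpha^{\nu+s}$ for every $\nu\le1$. If $\nu>1$, write $C_\alpha^\nu=\hC_\alpha^\nu+(C_\alpha^\nu-\hC_\alpha^\nu)$. The difference has norm $\lesssim\|\hC-C\|_2$ by Proposition~\ref{op}(a), since $\|\hC\|\le1+K$. Now apply \eqref{filter} to both parts.
\end{proof}

\paragraph{Concentration of the empirical covariance operators.}
Put
\[
D(\alpha)=\sqrt\alpha\,\|(\hC-C)C_\alpha^{-1/2}\|_2+\sqrt\alpha\,\|(\hB-B)C_\alpha^{-1/2}\|_2.
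\]
Since $\hB-\ts\hC=(\hB-B)-\ts(\hC-C)$, the last term in Lemma~\ref{det} is at most $\alpha^{s-1}D(\alpha)$.

\begin{proposition}[Weighted concentration]\label{conc}
Assume \eqref{T} and \eqref{C}, and let $\alpha\in(0,1]$. For the trimmed sums, $D(\alpha)\lesssim\Xi(\alpha)$ with probability at least $1-3\delta^2$. For the plain sums, $D(\alpha)\lesssim\Xi(\alpha)/\delta$ with probability at least $1-\delta$. The constants are absolute.
\end{proposition}

\begin{proof}
Let $\bar W=\min\{W,M\}$. We first show that
\begin{equation}\label{var}
0\le Z\le W,\quad\E Z^2\le z\quad\Longrightarrow\quad\E[\bar W^2Z^2]\le V(z).
\end{equation}
As $\E W^2\le1$, we may assume $0<z\le1$. Let $L=\bar w(u(z))^2$. Since $(\bar W^2-L)_+W^2$ is a non-decreasing function of $W$, condition \eqref{T} gives
\[
\E[\bar W^2Z^2]\le Lz+\E[(\bar W^2-L)_+W^2]\le Lz+\int_0^{u(z)}(\bar w^2-L)w^2=V(z).
\]

Let $\widetilde X=\sqrt\alpha\,C_\alpha^{-1/2}X$ and $\xi=\one_{W\le M}\,Y\otimes\widetilde X$, so that $\|\xi\|_2\le M^2$. Taking $Z=\|\widetilde X\|$ in \eqref{var} gives $\E\|\xi\|_2^2\le V(\alpha\cN(\alpha))$. If $\|T\|_2=1$, then $|\langle T,\xi\rangle|\le\bar W\|T\widetilde X\|$ and $\E\|T\widetilde X\|^2\le\alpha$. Hence $\E\langle T,\xi\rangle^2\le V(\alpha)$.

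By Proposition~\ref{prob}(a) with $y=2\ell$, and since $M^2\ell/n\le\tau$, the sample mean of $\xi$ is within $O(\Xi(\alpha))$ of $\E\xi$ with probability at least $1-\delta^2$. The truncation changes the expectation by at most $\E[W^2\one_{W>M}]\le\tau$. The same holds with $X$ in place of $Y$.

It remains to compare the truncated sums with ours. Since $\Pb(W>M)\le\ell/n$, Chernoff's bound shows that more than $k$ of the $W_i$ exceed $M$ with probability at most $e^{(e-1)\ell-4\ell}\le\delta^2$. Otherwise the trimmed and truncated means differ by at most $kM^2/n\le5\tau$. The plain and truncated means differ by at most $\frac1n\sum_iW_i^2\one_{W_i>M}$, which exceeds $2\tau/\delta$ with probability at most $\delta/2$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}[Sign models]\label{sign}
Let $\alpha\in(0,1]$ and $1\le d\le\cN(\alpha)$. Let $I_1,\dots,I_d\subset(0,1]$ be disjoint intervals, and let $x\ge0$ vanish outside them and satisfy $\int_{I_j}x^2=\alpha$. Let $b\colon(0,1]\to[0,\frac12]$ satisfy
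\[
n\int_{I_j}b^2\le\frac1{16}\ \text{ for all }j,\qquad\text{or}\qquad d=1\ \text{ and }\ n\int_{I_1}b^2\le\frac\ell{16}.
\]
Put $\beta_j=\int_{I_j}x^2b$. The class of laws with \eqref{C}, \eqref{S} and $W$ distributed as $x(U)$ has
\[
\cR\ge\tfrac14\,\alpha^{s-1}|\beta|_2\min\{1,\alpha^{\nu+1}/|\beta|_q\},
\]
where $|\cdot|_q$ is the $\ell^q$ norm.
\end{lemma}

\begin{proof}
After multiplying $b$ by the minimum above, we may assume $|\beta|_q\le\alpha^{\nu+1}$. Take orthonormal $e_j\in\cX$. Take unit vectors $f_j\in\cY$, all equal if $q=2$ and orthonormal otherwise. For $\sigma\in\{\pm1\}^d$ and $U\in I_j$, let
\[
X=x(U)e_j,\qquad Y=\zeta\,x(U)f_j,\qquad\zeta\in\{\pm1\},\quad\E[\zeta\mid U]=\sigma_jb(U).
\]
Elsewhere let $X=0$ and $Y=0$. Then $C=\alpha\sum_je_j\otimes e_j$ and $\ts=\alpha^{-1}\sum_j\sigma_j\beta_jf_j\otimes e_j$, so \eqref{S} holds. Condition \eqref{C} holds because, for $a\in(0,1]$,
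\[
\frac{d\alpha}{\alpha+a}\le\cN(\alpha)\min\{1,\alpha/a\}\le\cN(a).
\]
The Kullback--Leibler divergence between sample laws that differ only in $\sigma_j$ is at most $n\int_{I_j}b\log\frac{1+b}{1-b}\le3n\int_{I_j}b^2$. Finally,
\[
\cL(\hth)^2\ge\alpha^{2s}\sum_j\bigl(\langle f_j,\hth e_j\rangle-\sigma_j\beta_j/\alpha\bigr)^2,
\]
and Lemma~\ref{test} gives the claim.
\end{proof}

\begin{lemma}[Lower bounds for moment classes]\label{flat}
Let $\alpha\in(0,1]$ and let $d\le\alpha^{-p}$ be a positive integer. Let $n'=n$, or let $d=1$ and $n'=n/\ell$. Then $\cR\gtrsim\alpha^{\nu+s}d^{1/t}$, with a constant depending only on $\nu$ and $K$, in each of these cases:
\begin{enumerate}
\item[(a)] the class is $\cP_m$ or $\cP_\psi$, and $n'\alpha^{2\nu+1}d^{-2/q}\le K\Lambda(d\alpha)$ with $K\ge1$;
\item[(b)] the class is $\cP_m$ with $m<4$, and $\alpha^{\nu+1}=(n')^{2/m-1}d^{1/q-2/m}$.
\end{enumerate}
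\end{lemma}

\begin{proof}
(a) Let $z=d\alpha\le1$. Take $x^2=\Lambda(z)$ on $d$ intervals of length $\alpha/\Lambda(z)$. For $\cP_m$ we have $\|x\|_{L^m}=1$. For $\cP_\psi$ we have $\int e^{x^2}=1+(e-z)/\log(e/z)\le e$. Apply Lemma~\ref{sign} with the constant $b=\alpha^\nu d^{-1/q}/(4\sqrt K)$.

(b) Since $\alpha\le1/d$, the hypothesis gives $d\le n'$. Put $\alpha'=\alpha/4$ and $h=(\alpha')^{\nu+1}d^{-1/q}\le\alpha'$. Each $I_j$ consists of two pieces. The first has length $1/(4n')$, and on it $x^2=4n'h\le(n'/d)^{2/m}$ and $b=\frac12$. The second has length $1/(2d)$, and on it $x^2=2d(\alpha'-h)\le1$ and $b=0$. Then $\int x^m\le\frac14+\frac12$, $\int_{I_j}x^2=\alpha'$ and $\beta_j=h/2$. Apply Lemma~\ref{sign} with $\alpha'$.
\end{proof}

\subsection{Overall error bounds and rates}

\begin{theorem}[Minimax rate for arbitrary profiles]\label{main}
Let $q=2$ and $\nu>0$. For all profiles $w$ and $\cN$, all $\delta\le\frac1{10}$ and all $n\ge\log(1/\delta)$,
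\[
\cR\bigl(\cP(w,\cN)\bigr)\asymp\alpha_\star^{\nu+s},
\]
with constants depending only on $\nu$.

Moreover, let $\alpha\in(0,1]$ satisfy $\Xi(\alpha)\le K\alpha^{\nu+1}$. For every strategy \eqref{filter}, the trimmed estimator has $\cL(\hth_\alpha)\lesssim\alpha^{\nu+s}$ with probability at least $1-\delta$, with a constant depending only on $\nu,\gamma,K$. The same holds for the plain estimator with a constant that also depends on $\delta$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} By Proposition~\ref{conc}, with probability at least $1-\delta$ we have $D(\alpha)\le K'\alpha^{\nu+1}$ for a constant $K'$. Given $v\in\cX$, put $a=\|C_\alpha^{1/2}v\|$ and $\hat a=\|\hC_\alpha^{1/2}v\|$. Then
\[
a^2=\hat a^2+\langle v,(C-\hC)v\rangle\le\hat a^2+K'\sqrt\alpha\,\|v\|\,a\le\hat a^2+K'\hat aa.
\]
Hence $a\le(1+K')\hat a$, which is condition (i) of Lemma~\ref{det}. As in the second-order decomposition of \citet{LGZ}, $K'$ need not be small. Also
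\[
\|\hC-C\|_2\le\sqrt{2/\alpha}\,D(\alpha)\lesssim\alpha^{\nu+1/2},
\]
which gives (ii). Since $G\le1$ for $q=2$, the lemma yields $\cL(\hth_\alpha)\lesssim\alpha^{\nu+s}$. By \eqref{fix} we may take $\alpha=\alpha_\star$.

\emph{Lower bound.} Let $\alpha=\alpha_\star$. We use Lemma~\ref{sign} with $x=w$ on the intervals $I_j=(u((j-1)\alpha),u(j\alpha)]$, $j\le d\le1/\alpha$. It suffices to find $d$ and $b$ with $|\beta|_2\gtrsim\alpha^{\nu+1}$. We make three choices.

First, $d=1$ and $b=\frac14\one_{(0,\ell/n]}$ give $\beta_1=\frac14\min\{\tau,\alpha\}$. This suffices if $\tau\ge\alpha$. It also suffices if $M=0$, since then $\Xi=\tau$. Assume therefore that $\tau<\alpha$ and $M>0$. Then
\[
V(\alpha)\ge V(\tau)=M^2\tau\ge M^4\ell/n\qquad\text{and}\qquad M^2\le n\alpha.
\]

Second, take $d=1$ and $b=\frac14\bar w^2\sqrt{\ell/(nV(\alpha))}\le\frac14$. Since $\bar w\le w$, we have $n\int_{I_1}b^2\le\ell/16$. This choice gives $\beta_1=\frac14\sqrt{\ell V(\alpha)/n}$.

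Third, take $d=\lfloor\min\{\cN(\alpha),1/\alpha\}\rfloor$ and $b=\bar w/(4\sqrt{n\alpha})\le\frac14$. Then $n\int_{I_j}b^2\le\frac1{16}$. Since $\bar w$ is non-increasing,
\[
16n\beta_j^2\ge\alpha\,\bar w(u(j\alpha))^2\ge V((j+1)\alpha)-V(j\alpha).
\]
Summing, and using $(d+1)\alpha\ge\min\{\alpha\cN(\alpha),1\}$, gives $16n|\beta|_2^2\ge V(\alpha\cN(\alpha))-V(\alpha)$.

The largest of the three values of $|\beta|_2$ is thus $\gtrsim\Xi(\alpha)\ge\alpha^{\nu+1}$.
\end{proof}

\begin{corollary}[Explicit rates]\label{rates}
Let $q=2$ and $\nu>0$. In each moment class, $\cR\asymp\alpha^{\nu+s}$ with constants independent of $n$ and $\delta$, where
\[
\alpha=\begin{cases}
(\ell/n)^{\frac{1-2/m}{\nu+1}}&\text{in }\cP_m,\ 2<m<4,\\[3pt]
\max\Bigl\{n^{-\frac1{2\nu+1+p+\kappa(1-p)}},\ (\ell/n)^{\frac1{2\nu+1+\kappa}}\Bigr\}&\text{in }\cP_m,\ 4\le m\le\infty,\\[5pt]
\max\Bigl\{\bigl(\frac{1+(1-p)\log n}n\bigr)^{\frac1{2\nu+1+p}},\ \bigl(\frac\ell n\log\frac{en}\ell\bigr)^{\frac1{2\nu+1}}\Bigr\}&\text{in }\cP_\psi.
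\end{cases}
\]
The trimmed estimator $\hth_\alpha$ attains this rate. In $\cP_\infty$ and $\cP_\psi$ the plain estimator does too.
\end{corollary}

\begin{proof}
For $m\ge4$ and for $\cP_\psi$, the two entries of the maximum solve, respectively,
\begin{equation}\label{bal}
n\alpha^{2\nu+1+p}\asymp\Lambda(\alpha^{1-p})\qquad\text{and}\qquad n\alpha^{2\nu+1}\asymp\ell\Lambda(\alpha).
\end{equation}
The lower bounds follow from Lemma~\ref{flat}(a) with $d=\lfloor\alpha^{-p}\rfloor$, $n'=n$, and with $d=1$, $n'=n/\ell$. For $m<4$ use part (b) with $d=1$, $n'=n/\ell$.

For the upper bounds, fix a law in the class and let $w_0$ be the decreasing rearrangement of $W$. Choose $c\in[0,1]$ such that $w=\max\{w_0,c\}$ is a tail profile. Then $\|w\|_{L^m}\le2$, or $\int e^{w^2}\le2e$, respectively. H\"older's inequality gives $\tau\lesssim(\ell/n)^{1-2/m}$ in $\cP_m$, and Jensen's gives $\tau\lesssim\frac\ell n\log\frac{en}\ell$ in $\cP_\psi$. In each case $\tau\lesssim\alpha^{\nu+1}$; for $m\ge4$ this uses $1-2/m=1/(1+\kappa)$ and $\kappa\le1$.

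If $m<4$, then $V\le M^{4-m}\int w^m$ and $M^m\lesssim n/\ell$, so $\ell V/n\lesssim(\ell/n)^{2-4/m}$. In the other cases take $L=2\Lambda(z)$. Markov's inequality gives
\begin{equation}\label{Lam}
V(z)\le Lz+\int w^4\one_{w^2>L}\lesssim z\Lambda(z)\qquad(0<z\le1),
\end{equation}
as the integral is $O(L^{2-m/2})$ for finite $m$, zero for $m=\infty$, and $O(e^{-L/2})$ in $\cP_\psi$. With \eqref{bal} we obtain $\Xi(\alpha)\lesssim\alpha^{\nu+1}$ in all cases, and Theorem~\ref{main} applies.

Finally, trimming changes $D(\alpha)$ by at most $2\Sigma/n$, where $\Sigma$ is the sum of the $k$ largest $W_i^2$. In $\cP_\infty$ we have $\Sigma\le5\ell$. In $\cP_\psi$ a union bound gives $\Pb(\Sigma>y)\le\binom nke^{k-y}$, so $\Sigma\lesssim\ell\log(en/\ell)$ with probability at least $1-\delta^2$. Thus the plain sums satisfy $D(\alpha)\lesssim\alpha^{\nu+1}$ with probability at least $1-4\delta^2\ge1-\delta$. The upper bound in Theorem~\ref{main} used nothing else.
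\end{proof}

\begin{remark}[Fast rates]
Take $\cP_\psi$ with $p=1$, the hypotheses of MMS. Their exponent is optimal, and the factor $\sqrt\ell$ in \eqref{old} can be dropped as long as $\ell\log(en)\le n^{1/(2\nu+2)}$. For $p<1$ we obtain fast rates. The logarithm is not due to misspecification: the laws in Lemma~\ref{flat}(a) have one-dimensional responses and satisfy $\E[Y\mid X]=\ts X$.
\end{remark}

\section{Regression with Schatten-class and bounded operators}\label{s4}

Now let $q\in[2,\infty]$ and $\nu\ge0$ be arbitrary, and put $\mu=\nu-p/t$. From here on $\delta$ is fixed, and constants may depend on every parameter except $n$.

\begin{theorem}[Minimax rates beyond Hilbert--Schmidt operators]\label{schatten}
If $\mu+s\le0$, then $\cR\gtrsim1$ in every moment class. If $\mu+s>0$, then
\[
\cR\asymp\begin{cases}
\max\Bigl\{\rho^{\frac{\nu+s}{\nu+1}},\ \rho^{\frac{\mu+s}{\nu+1+p/q-2p/m}}\Bigr\}&\text{in }\cP_m,\ 2<m<4,\\[4pt]
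n^{-\frac{\mu+s}{2\mu+1+p+\kappa(1-p)}}&\text{in }\cP_m,\ 4\le m\le\infty,\\[2pt]
\bigl(\frac{1+(1-p)\log n}n\bigr)^{\frac{\mu+s}{2\mu+1+p}}&\text{in }\cP_\psi.
\end{cases}
\]
The plain spectral estimator attains the rate in $\cP_\infty$ and $\cP_\psi$ if $(\nu,q)\ne(0,\infty)$, and in $\cP_m$ with $4\le m<\infty$ if $2\nu+2p/q\ge\kappa p$.
\end{theorem}

For example, suppose only that $\|\ts\|\le1$, with no source condition. For sub-Gaussian data and $p<1$, the minimax excess risk is of order $(\log n/n)^{1-p}$. For $p=1$, no estimator is uniformly consistent.

\begin{proof}
\emph{Step 1: lower bounds.} Note that $2\mu+1+p=2\nu+1+2p/q$. For $m\ge4$ and for $\cP_\psi$, define $\alpha\in(0,1]$ by
\[
n\alpha^{2\mu+1+p}=\Lambda(\alpha^{1-p}).
\]
The claimed rate is of order $\alpha^{\mu+s}$, and Lemma~\ref{flat}(a) with $d=\lfloor\alpha^{-p}\rfloor$ gives $\cR\gtrsim\alpha^{\mu+s}$. As every moment class contains $\cP_\infty$, this also settles the case $\mu+s\le0$. Assume from now on that $\mu+s>0$.

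For $m<4$ define $d_*\ge1$ by $\rho\,d_*^{1/q-2/m}=d_*^{-(\nu+1)/p}$. The claimed rate is
\[
\max\bigl\{\rho^{(\nu+s)/(\nu+1)},\,d_*^{-(\mu+s)/p}\bigr\}.
\]
Lemma~\ref{flat}(b) with $d=1$ and with $d=\lfloor d_*\rfloor$ gives the two terms.

\emph{Step 2: preliminary estimates.} Condition \eqref{C} at the $j$th eigenvalue gives $\lambda_j(C)\le(2/j)^{1/p}$. Since $\nu+s>p/t$, summation yields
\begin{equation}\label{sum}
\|\min\{C,a\}^{\nu+s}\|_t\lesssim a^{\mu+s}\qquad(0<a\le1),
\end{equation}
where the minimum is taken in the functional calculus. In particular $G\lesssim\alpha^{-p/t}$ in Lemma~\ref{det}.

Let $m\ge4$, or let the class be $\cP_\psi$. The argument for \eqref{Lam} shows that $\E[W^2Z^2]\lesssim z\Lambda(z)$ whenever $0\le Z\le W$ and $\E Z^2\le z\le1$. With $Z=\sqrt\alpha\|C_\alpha^{-1/2}X\|$, the plain sums therefore satisfy
\begin{equation}\label{cheb}
\E D(\alpha)^2\lesssim\alpha^{1-p}\Lambda(\alpha^{1-p})/n=\alpha^{2\mu+2}.
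\end{equation}

\emph{Step 3: the spectral estimator.} If $4\le m<\infty$, the inequality $2\nu+2p/q\ge\kappa p$ gives $\alpha\ge\rho$, and Lemma~\ref{iso} yields condition (i) of Lemma~\ref{det}. In $\cP_\infty$ and $\cP_\psi$ with $(\nu,q)\ne(0,\infty)$, we have $\alpha\ge n^{2/m'-1}$ for some finite $m'$. The same lemma then applies to a constant multiple of $X$. Moreover,
\[
\E\|\hC-C\|_2^2\lesssim1/n\le\alpha^{2\nu+1}.
\]
By Markov's inequality, \eqref{cheb} and Lemma~\ref{det}, we get $\cL(\hth_\alpha)\lesssim\alpha^{\mu+s}$ with probability at least $1-\delta$.

\emph{Step 4: a minimum distance estimator.} Call $(S',C')$ a \emph{parameter} if $\|S'\|_q\le1$, $C'\succeq0$, $\tr C'\le1$ and $C'$ satisfies \eqref{C}. Write $\theta'=S'C'^\nu$ and $B'=\theta'C'$. Call a parameter \emph{compatible} if
\begin{align*}
\|\hC-C'\|_{m/2}+\|\hB-B'\|_{m/2}&<K\rho&&\text{when }m<4,\\
\|(\hC-C')(C'_\alpha)^{-1/2}\|_2+\|(\hB-B')(C'_\alpha)^{-1/2}\|_2&<K\alpha^{\mu+1/2}&&\text{otherwise.}
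\end{align*}
For large $K$ the true parameter is compatible with probability at least $1-\delta$, by Proposition~\ref{prob}(b) or by \eqref{cheb}.

Fix a sequence of parameters whose pairs $(B',C')$ are dense in trace norm among all such pairs. The estimator is $\theta'$ for the first compatible member, or zero if there is none. Compatibility is an open condition on $(B',C')$, so such a member exists whenever the true parameter is compatible. We work on this event. With $\Delta=\ts-\theta'$,
\begin{equation}\label{id}
\Delta C=B-B'-\theta'(C-C'),\qquad\Delta C'=B-B'-\ts(C-C').
\end{equation}

\emph{Step 5: $m\ge4$ or $\cP_\psi$.} The cases not covered by Step 3 have $\nu<\frac12$. Put $H=C+C'$. Since $H_\alpha$ dominates both $C_\alpha$ and $C'_\alpha$, compatibility and \eqref{id} give $\|\Delta HH_\alpha^{-1/2}\|_2\lesssim\alpha^{\mu+1/2}$. Hence
\[
\|\Delta H^s\one_{H>\alpha}\|_2\lesssim\alpha^{\mu+s}.
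\]
By L\"owner--Heinz, $C^{2\nu}\preceq H^{2\nu}$, so $C^\nu=\Gamma H^\nu$ for a contraction $\Gamma$. The same holds for $C'$. Thus $\Delta=S''H^\nu$ with $\|S''\|_q\le2$. Also $\lambda_j(H)\lesssim j^{-1/p}$ by Weyl's inequality, so \eqref{sum} holds for $H$. H\"older's inequality now gives
\[
\|\Delta H^s\one_{H\le\alpha}\|_2\lesssim\alpha^{\mu+s}.
\]
Finally $\|\Delta C^s\|_2\le\|\Delta H^s\|_2$, because $C^{2s}\preceq H^{2s}$.

\emph{Step 6: $m<4$.} Put $r=m/2\in(1,2)$. For $a\in\{0,s\}$ define
\[
\eta_a=\frac{\nu+a}{\nu+1},\qquad\frac1{v_a}=\frac{1-\eta_a}q+\frac{\eta_a}r.
\]
Compatibility and Proposition~\ref{op}(a) give $\|C^{\nu+1}-C'^{\,\nu+1}\|_r\lesssim\rho$, and hence $\|(S-S')C^{\nu+1}\|_r\lesssim\rho$. Parts (c) and (b) of that proposition then give
\[
\|(S-S')C^\nu\|_{v_0}\lesssim\rho^{\eta_0},\qquad
\|S'(C^\nu-C'^\nu)\|_{v_0}\le\|S'\|_{q/(1-\eta_0)}\|C^\nu-C'^\nu\|_{r/\eta_0}\lesssim\rho^{\eta_0}.
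\]
So $\|\Delta\|_{v_0}\lesssim\rho^{\eta_0}$, while $\|\Delta C\|_r\lesssim\rho$ by \eqref{id}. Interpolating once more,
\[
\|\Delta C^s\|_{v_s}\le\|\Delta\|_{v_0}^{1-s}\|\Delta C\|_r^s\lesssim\rho^{\eta_s}.
\]
On the other hand, $\Delta C^s=SC^{\nu+s}-S'C'^\nu C^s$. By the Ky Fan inequalities for sums and products, its $j$th singular value is $\lesssim j^{-1/q-(\nu+s)/p}=j^{-1/2-(\mu+s)/p}$. Splitting the singular values at $d_*$ gives
\[
\|\Delta C^s\|_2\lesssim d_*^{(1/2-1/v_s)_+}\rho^{\eta_s}+d_*^{-(\mu+s)/p}.
\]
This is the claimed bound, since
\[
d_*^{1/2-1/v_s}\rho^{\eta_s}=d_*^{1/t}\bigl(\rho\,d_*^{1/q-1/r}\bigr)^{\eta_s}=d_*^{-(\mu+s)/p}.\qedhere
\]
\end{proof}

\section{Related work and applications}\label{s5}

\subsection{Kernel regression with unbounded kernels}

Kernel regression, with scalar or vector response, is the case in which $X$ is a feature vector (MMS, Section 5.3). There one usually bounds the noise conditionally on $X$ and takes $\|X\|$ bounded. \citet{MMMG} suggest that finitely many moments of the kernel should suffice. We determine how many are needed, and the rate when there are fewer.

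\begin{theorem}[Conditionally bounded noise variance]\label{cond}
Let $q=2$, $\nu>0$ and $2<m<\infty$. Let $\mathcal Q_m$ be the class of laws satisfying \eqref{S}, \eqref{C} with $\cN(\alpha)=\alpha^{-p}$, and
\[
\E\|X\|^m\le1,\qquad\E[\|Y-\ts X\|^2\mid X]\le1.
\]
With $\alpha_1=n^{-1/(2\nu+1+p)}$ and $\alpha_2=(n\rho^2)^{-1/(1+p)}$,
\[
\cR(\mathcal Q_m)\asymp\max\bigl\{\alpha_1^{\nu+s},\ \rho^{\nu+s},\ \rho^{1+s},\ \rho\,\alpha_2^s\bigr\}.
\]
The plain estimator with $\alpha=\max\{\rho,\min\{\alpha_1,\alpha_2\}\}$ attains this rate. The rate is the classical one, $\alpha_1^{\nu+s}$, if and only if
\[
1-\frac2m\ge\frac{\max\{1,\nu\}}{2\nu+1+p}.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} The operator $\hB-\ts\hC$ is the mean of the centred variables $(Y_i-\ts X_i)\otimes X_i$. Hence $\E\|(\hB-\ts\hC)C_\alpha^{-1/2}\|_2^2\le\alpha^{-p}/n$. Proposition~\ref{prob}(b) gives $\E\|\hC-C\|_2\lesssim\max\{\rho,n^{-1/2}\}$.

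Condition (i) of Lemma~\ref{det} follows from Lemma~\ref{iso}. For (ii), let $\nu>\frac12$. If $m\le4$, then $\alpha\ge\rho\ge n^{-1/2}$. If $m>4$, then $\alpha_2\ge1$, so $\alpha\ge\alpha_1\ge n^{-1/2}\ge\rho$. Thus, with probability at least $1-\delta$,
\[
\cL(\hth_\alpha)\lesssim\alpha^{\nu+s}+\rho\alpha^s+F(\alpha),\qquad F(\alpha)=n^{-1/2}\alpha^{s-(1+p)/2}.
\]
The function $F$ is strictly decreasing, with $F(\alpha_1)=\alpha_1^{\nu+s}$ and $F(\alpha_2)=\rho\alpha_2^s$. This gives the upper bound. It also shows that the first entry of the maximum dominates exactly when $\rho\le\alpha_1$ and $\rho\le\alpha_1^\nu$, which is the stated condition on $m$.

\emph{Lower bound.} Halving $Y$ maps $\cP_\infty$ into $\mathcal Q_m$, so Corollary~\ref{rates} gives the term $\alpha_1^{\nu+s}$.

Put $\pi_0=1/(400n)$ and $h=\rho/400$. Take orthonormal $e_0,e_1,\dots\in\cX$ and a unit vector $f\in\cY$. Let $X=n^{1/m}e_1$ with probability $\pi_0$ and $X=0$ otherwise, and let $Y=\pm h^\nu\langle e_1,X\rangle f$. Under both laws the whole sample vanishes with probability at least $0.99$. On this event the loss is at least $h^{\nu+s}$ under one of them. This gives the term $\rho^{\nu+s}$.

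For $m\ge4$ the last two terms are at most $n^{-1/2}\le\alpha_1^{\nu+s}$. So let $m<4$, in which case $\alpha_2\le1$. For $\sigma\in\{\pm1\}^d$ put $v_\sigma=d^{-1/2}\sum_{j=1}^d\sigma_je_j$. Give $X$ an atom at $e_0$ of mass $\frac14$ and a \emph{rare} atom at $n^{1/m}(e_0+v_\sigma)$ of mass $\pi_0$. Add further atoms as follows, and put the remaining mass at zero.
\begin{itemize}
\item If $\alpha_2\ge\rho$, let $d=\lfloor\alpha_2^{-p}\rfloor$ and $\beta=\alpha_2/8$, and add atoms at $e_1,\dots,e_d$ of mass $\beta$ each.
\item If $\alpha_2<\rho$, let $d=1$ and $\beta=h$, and add a rare atom at $n^{1/m}e_1$ of mass $\pi_0$.
\end{itemize}
In both cases $\E\|X\|^m\le1$. With $P=\sum_{j=1}^de_j\otimes e_j$,
\[
C=\tfrac14e_0\otimes e_0+\beta P+h\,(e_0+v_\sigma)\otimes(e_0+v_\sigma).
\]
The top eigenvalue $\lambda\in[\frac14+h,\frac12]$ does not depend on $\sigma$. Its eigenvector is $e_0+\varrho v_\sigma$, where $\varrho=h/(\lambda-\beta-h)\in[2h,8h]$. Let
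\[
Y=\bigl(\langle e_0+\varrho v_\sigma,X\rangle+\zeta\bigr)f
\]
with an independent standard normal $\zeta$. Then $\ts=\lambda^{-\nu}\ts C^\nu$ with $\|\lambda^{-\nu}\ts\|_2\le2\cdot4^\nu$. Also $\tr(CC_a^{-1})\le2+d\beta/(\beta+a)\le3a^{-p}$ for $a\le1$. By Remark~\ref{scale}, a fixed rescaling puts these laws in $\mathcal Q_m$.

With probability at least $0.99$ no rare atom is sampled. Conditionally on this, the divergence between sample laws that differ in one sign is zero in the second case. In the first it is at most
\[
4n\beta\varrho^2/d\le n\rho^2\alpha_2^{1+p}/2500=1/2500.
\]
Since $C\succeq\beta P$, we have $\cL(\hth)\ge\beta^s\|(\hth-\ts)P\|_2$. Lemma~\ref{test} with $a_j=\varrho/\sqrt d$ shows that, for some $\sigma$, the loss is at least $\beta^s\varrho/4\gtrsim\rho\max\{\rho,\alpha_2\}^s$ with probability at least $0.99/7>\delta$.
\end{proof}

\subsection{Bounded operators under a kurtosis condition}

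The closest earlier result to Theorem~\ref{schatten} is that of \citet{YS}. They take $q=\infty$, $\nu>0$, $\tr C^p<\infty$ and independent noise of finite variance, and assume $\E\langle v,X\rangle^4\lesssim(\E\langle v,X\rangle^2)^2$ for all $v$. For $p<1$ they show that stochastic gradient descent has expected excess risk $O(n^{-(2\nu+1-p)/(2\nu+2-p)})$.

Under their hypotheses, Lemma~\ref{det} gives the faster rate $n^{-(2\nu+1-p)/(2\nu+1)}$ in probability. Indeed, let $\alpha=n^{-1/(2\nu+1)}$ and $Z=C_\alpha^{-1/2}X$. The kurtosis condition and Cauchy--Schwarz give
\[
\E[\|Z\|^2Z\otimes Z]\preceq O(\alpha^{-p})I\qquad\text{and}\qquad\E\|Z\|^4\lesssim\alpha^{-2p}.
\]
Apply Proposition~\ref{prob}(c) to $\E[Z\otimes Z]-Z\otimes Z\preceq I$. As $\alpha^{-p}\log n=o(n)$, condition (i) holds with probability tending to one. Further, $\|\hC-C\|_2=O_\Pb(\alpha^{\nu+1/2})$ and $G\lesssim\alpha^{-p/2}$. With $s=\frac12$, both terms in Lemma~\ref{det} are therefore $O_\Pb(\alpha^{\nu+(1-p)/2})$.

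A different problem, with Gaussian inputs and operator-norm loss between Sobolev spaces, is solved up to logarithms by \citet{CS}.

\section{General interpretation and implications}\label{s6}

MMS argue that, for regularisation, an infinite-dimensional response is no harder than a scalar one. Theorem~\ref{main} confirms this in the minimax sense for Hilbert--Schmidt source conditions: its upper bound holds for every $\cY$, and its lower bound uses one direction of $\cY$. The value of eigenvalue decay, however, depends on the tails, because the largest responses can occur together with the weakest directions of $X$. The function $V$ measures this effect.

Three questions are not settled here: a data-driven choice of $\alpha$, the sharp dependence on $\delta$ in Theorems~\ref{schatten} and~\ref{cond}, and an efficient replacement for the minimum distance estimator.

\appendix
\section{Technical results}

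\subsection{Operator perturbation}

\begin{proposition}[Known Schatten norm inequalities]\label{op}
Let $A,A'\succeq0$ be compact, let $T$ be bounded, and let $1<r<\infty$ and $0\le\eta\le1$.
\begin{enumerate}
\item[(a)] \citep{PS} If $f$ is $L$-Lipschitz on an interval containing both spectra, then $\|f(A)-f(A')\|_r\le c_rL\|A-A'\|_r$.
\item[(b)] (Birman, Koplienko and Solomyak; see \citealp{Ando}) $\|A^\eta-A'^\eta\|_{r/\eta}\le\|A-A'\|_r^\eta$.
\item[(c)] (Three lines theorem; \citealp[Section III.13]{GK}) If $1\le v\le\infty$ and $1/v'=(1-\eta)/v+\eta/r$, then $\|TA^\eta\|_{v'}\le\|T\|_v^{1-\eta}\|TA\|_r^\eta$.
\end{enumerate}
\end{proposition}

\subsection{Concentration bounds}

\begin{proposition}[Known concentration inequalities]\label{prob}
Let $\bar\xi$ be the mean of $n$ independent copies of a centred variable $\xi$.
\begin{enumerate}
\item[(a)] \citep{Bou} Let $\xi$ take values in a separable Hilbert space, with $\|\xi\|\le b$ and $\E\langle h,\xi\rangle^2\le\sigma^2$ for all unit $h$. With probability at least $1-e^{-y}$,
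\[
\|\bar\xi\|\le2\sqrt{\E\|\xi\|^2/n}+\sigma\sqrt{2y/n}+4by/(3n).
\]
\item[(b)] (Type of the Schatten classes; \citealp{TJ}) For $1<r\le2$, $\E\|\bar\xi\|_r^r\le c_rn^{1-r}\E\|\xi\|_r^r$.
\item[(c)] \citep{HKZ} Let $\xi$ be self-adjoint and Hilbert--Schmidt, with $\xi\preceq bI$, $\E\xi^2\preceq\sigma^2I$ and $\tr\E\xi^2\le\sigma^2N$. For $y\ge3$, with probability at least $1-Ne^{-y/2}$,
\[
\bar\xi\preceq\bigl(\sigma\sqrt{2y/n}+by/(3n)\bigr)I.
\]
\end{enumerate}
\end{proposition}

Part (c) is published for matrices, with failure probability $Ny/(e^y-y-1)\le Ne^{-y/2}$. Its hypotheses pass to finite-dimensional compressions, so the operator version follows by a monotone limit.

The next bound has no logarithmic factor in $n$, which the matching rates require.

\begin{lemma}[Lower bound for the empirical covariance]\label{iso}
Let $\E\|X\|^m\le1$ with $2<m<\infty$, and let $\varepsilon\in(0,1)$. With probability at least $1-\varepsilon$, the plain empirical covariance satisfies $C\preceq2\hC+c_{m,\varepsilon}\,\rho I$.
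\end{lemma}

\begin{proof}
For $j\ge0$ let $M_j=2^{-j}n^{1/m}$ and $X^{(j)}=X\one\{M_{j+1}<\|X\|\le M_j\}$. Let $C^{(j)}$ and $\hC^{(j)}$ be the covariance and empirical covariance of $X^{(j)}$. Put
\[
y_j=2(j+1)(m+1)+2\log(1/\varepsilon),\qquad\beta_j=12M_j^2y_j/n=12\cdot4^{-j}y_j\rho.
\]
Let $Z=(C^{(j)}+\beta_jI)^{-1/2}X^{(j)}$. Then $\|Z\|^2\le n/(12y_j)$ and $\E[Z\otimes Z]\preceq I$. Moreover,
\[
\E\|Z\|^2\le n\,\Pb(\|X\|>M_{j+1})\le2^{(j+1)m}.
\]
Apply Proposition~\ref{prob}(c) to $\xi=\E[Z\otimes Z]-Z\otimes Z$, with $b=\sigma^2=n/(12y_j)$, $N=2^{(j+1)m}$ and $y=y_j$. Except with probability $\varepsilon e^{-(j+1)}$ we get $\bar\xi\preceq\frac12I$, that is, $C^{(j)}\preceq2\hC^{(j)}+\beta_jI$.

Now sum over $j$. We have $\sum_j\beta_j\lesssim\rho$, and the part of $C$ that comes from $\|X\|>M_0$ has trace at most $M_0^{2-m}=\rho$.
\end{proof}

\subsection{Testing bounds}

The following is a quantile form of the methods of Assouad and Le Cam \citep[Chapter 2]{Tsy}.

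\begin{lemma}[Testing signs]\label{test}
Let $a\in[0,\infty)^d$, and let $P_\sigma$, $\sigma\in\{\pm1\}^d$, be laws. Suppose that laws differing in one sign have Kullback--Leibler divergence at most $J$. For an estimator $\hat a$, let
\[
\pi=\max_\sigma P_\sigma\Bigl(\sum_j(\hat a_j-\sigma_ja_j)^2\ge|a|_2^2/16\Bigr).
\]
If $J=3/16$, then $\pi\ge1/7>\delta$. If $d=1$ and $J=3\ell/16$, then $\pi>\delta$.
\end{lemma}

\begin{proof}
Let $\sigma$ be uniform and let $\hat\sigma_j\in\{\pm1\}$ be the sign of $\hat a_j$. The Bretagnolle--Huber inequality, $P(A)+Q(A^c)\ge\frac12e^{-\mathrm{KL}(P,Q)}$, gives $\Pb(\hat\sigma_j\ne\sigma_j)\ge\frac14e^{-J}$. For $d=1$ and $J=3\ell/16$ this exceeds $e^{-\ell}$, since $\ell\ge\log10$.

In general, the squared error is at least $E=\sum_ja_j^2\one_{\hat\sigma_j\ne\sigma_j}$. We have $E\le|a|_2^2$ and $\E E\ge\frac14e^{-J}|a|_2^2$. Hence $\pi\ge\frac14e^{-J}-\frac1{16}$, which exceeds $\frac17$ for $J=3/16$.
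\end{proof}

\end{document}
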